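\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of Lefschetz duality for local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varbaro and Yu extended liaison theory from Gorenstein to quasi-Gorenstein ideals. Their main theorem is a long exact sequence of local cohomology modules, which specializes to Lefschetz duality for triangulated manifolds. We show that it is the local cohomology sequence of a single short exact sequence. This proves the theorem in its full generality from ordinary local duality, without derived categories or spectral sequences.
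\end{abstract}

\maketitle

\section{Introduction}

A basic principle of liaison, in the form given to it by Peskine and Szpiro \cite{PS}, is that linked varieties have dual deficiency modules. For curves in $\mathbb P^3$ this underlies the work of Rao \cite{Rao}. Schenzel \cite{Sch} proved it for generalized Cohen--Macaulay ideals linked by a Gorenstein ideal, and Martsinkovsky and Strooker \cite{MS} extended it to modules. Varbaro and Yu \cite{VY} allowed the linking ideal to be only quasi-Gorenstein. The duality then becomes a long exact sequence involving the linked rings $A=R/\fa$ and $B=R/\fb$ together with the linking ring $C=R/\fc$ \cite[Theorem 2.12]{VY}. From it they deduce a connectedness theorem for subspace arrangements and the topological Lefschetz duality.

The proof in \cite{VY}, the only one we know of, has three steps. First, the local cohomology sequence of $0\to\omega_A\to C(c)\to B(c)\to0$ is cut off at a surjection $H^d_\fm(\omega_A)\to A^\vee$. Next, a duality of Schenzel computes the local cohomology of $\omega_A$ and provides a second such surjection. This step is carried out in the derived category in \cite[Lemma 2.8]{VY}; it can also be done with spectral sequences, as in \cite[Theorem 2.3]{FH} or \cite[Section 2]{Ch}. Finally the two results are spliced, for which the kernels of the two surjections must be identified.

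Here we start from a different sequence. Over a Gorenstein ring of the same dimension as $C$, with canonical module $\omega$, there are inclusions $\omega_A\subseteq\omega_C\subseteq\omega$, and they give
\[0\la B(c)\la\omega/\omega_A\la\omega/\omega_C\la0.\]
Its local cohomology sequence is already the sequence of Varbaro and Yu, including the zeros at both ends, so nothing has to be spliced. There are two things to compute:
\begin{enumerate}
\item The local cohomology of $\omega/\omega_A$. One dimension shift along a free resolution gives it in all degrees $0<i<d$.
\item The local cohomology of $\omega/\omega_C$. The only point is its vanishing in degree $d-1$, which holds because an endomorphism of a cyclic module is multiplication by a scalar.
\end{enumerate}
In particular we need neither Serre's condition $(S_2)$ for quasi-Gorenstein rings nor any result on the biduality map $A\to\omega_{\omega_A}$.

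Both computations have precedents. The dimension shift is the argument of Dibaei and Sadeghi \cite[Theorem 4.4]{DS}, built on exact sequences of Auslander and Bridger \cite{AB}; we give it in full. Viewing $\omega_C$ as a principal ideal of a Gorenstein ring is the classical link between quasi-Gorenstein ideals and almost complete intersections, due to Kunz \cite{Ku} and Schenzel \cite{Sch2} (see also \cite{HSZ}). Our contribution is the observation that the displayed sequence reduces the whole theorem to these two facts.

Section \ref{s:liaison} contains the complete proof, which ends with Theorem \ref{main}. In Section \ref{s:more} we record some by-products.

\section{Liaison inside the canonical module}\label{s:liaison}

\noindent{\bf Notation.} The setting is that of \cite{VY}. Thus $R=\bigoplus_{i\in\N}R_i$ is a Gorenstein graded ring of dimension $n$, the ring $R_0$ is complete local with residue field $k$, and $\fm$ is the homogeneous maximal ideal. The case $R=R_0$ is allowed. Modules are graded, and all isomorphisms and exact sequences preserve degrees. The Matlis dual is the exact functor given by $(M^\vee)_i=\Hom_{R_0}(M_{-i},E)$, where $E=E_{R_0}(k)$. We write $\omega\cong R(r)$ for the graded canonical module of $R$, and $\omega_M=\Ext_R^{n-\dim M}(M,\omega)$. A finitely generated module $M$ is \emph{generalized Cohen--Macaulay} if $H^i_\fm(M)$ has finite length for $i<\dim M$.

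We use that $H^i_\fm(\omega)=0$ for $i<n$, and graded local duality \cite[Theorems 3.6.17 and 3.6.19]{BH}: for finitely generated $M$ there are isomorphisms, natural in $M$,
\[H^i_\fm(M)^\vee\cong\Ext^{n-i}_R(M,\omega),\qquad H^i_\fm(M)\cong\Ext^{n-i}_R(M,\omega)^\vee.\]

\begin{definition}[{\cite[Definition 2.1]{VY}}]
Two unmixed homogeneous ideals $\fa,\fb$ of height $g$ are \emph{linked via the quasi-Gorenstein ideal} $\fc$ if $\fc\subseteq\fa\cap\fb$ is homogeneous and, for some $c\in\Z$,
\[\fc:\fa=\fb,\qquad\fc:\fb=\fa,\qquad\Ext^g_R(R/\fc,\omega)\cong(R/\fc)(c).\]
\end{definition}

We fix such ideals and put $A=R/\fa$, $B=R/\fb$, $C=R/\fc$. As in \cite{VY}, we assume $d=\dim C=n-g\geq2$. The last condition then reads $\omega_C\cong C(c)$.

The first lemma is the usual reduction to $g=0$. If $R=R_0$, or if $R_0$ is a field, one simply divides $R$ by a maximal homogeneous regular sequence in $\fc$. The proof below is needed only for the remaining cases (see Remark \ref{r:regular}).

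\begin{lemma}\label{l:reduction}
The graded ring $C$ is a quotient of a $d$-dimensional Gorenstein $\N$-graded ring $S$ with $S_0$ complete local.
\end{lemma}

\begin{proof}
Divide $R_\fm$ by a regular sequence of length $g$ in $\fc R_\fm$ and complete. The result is a $d$-dimensional Gorenstein local ring $T$, which maps onto the complete local ring $C_0$. Put $T$ in degree $0$ and extend this map to a graded surjection $\pi\colon P=T[X_1,\dots,X_s]\to C$, with all $\deg X_i>0$. Let $J=\ker\pi\cap(X_1,\dots,X_s)$. Then $\Spec P/J=\Spec C\cup\Spec T$ has dimension $d$. Since $P$ is Gorenstein of dimension $d+s$, the homogeneous ideal $J$ has grade $s$. An ideal of grade $s$ generated by forms of positive degree contains a homogeneous regular sequence of length $s$ \cite[Proposition 1.5.11]{BH}. Let $S$ be the quotient of $P$ by such a sequence in $J$.
\end{proof}

The second lemma is a graded special case of \cite[Theorem 4.4]{DS}.

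\begin{lemma}\label{l:shift}
Let $I\subseteq R$ be a homogeneous ideal such that $\Ext^j_R(R/I,\omega)$ has finite length for all $j>0$. Then
\[H^i_\fm\bigl(\omega/(0:_\omega I)\bigr)\cong\Ext^i_R(R/I,\omega)\qquad\text{for }0<i<n.\]
\end{lemma}

\begin{proof}
Let $F_\bullet$ be a resolution of $R/I$ by finitely generated graded free modules, with $F_0=R$. Put $G^j=\Hom_R(F_j,\omega)$ and let $L^j\subseteq G^j$ be the image of $G^{j-1}$. Then $L^1\cong\omega/(0:_\omega I)$, and for $j>0$ there is an exact sequence
\[0\la\Ext^j_R(R/I,\omega)\la G^j/L^j\la L^{j+1}\la0.\]
Its left term has finite length. The modules $G^j$ have no local cohomology below degree $n$, and in particular $H^0_\fm(L^{j+1})=0$. Hence, for $0<p<n$,
\[H^p_\fm(L^j)\cong H^{p-1}_\fm(G^j/L^j)\cong
\begin{cases}
H^{p-1}_\fm(L^{j+1})&\text{if }p>1,\\
\Ext^j_R(R/I,\omega)&\text{if }p=1.
\end{cases}\]
Therefore $H^i_\fm(L^1)\cong\cdots\cong H^1_\fm(L^i)\cong\Ext^i_R(R/I,\omega)$.
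\end{proof}

We can now prove the theorem of Varbaro and Yu.

\begin{theorem}[{\cite[Theorem 2.12]{VY}}]\label{main}
Suppose that $A=R/\fa$ is generalized Cohen--Macaulay. Then there are exact sequences of graded $R$-modules
\begin{equation}\label{e:short}
0\la H^1_\fm(A)^\vee\la H^d_\fm(\omega_A)\la A^\vee\la0
\end{equation}
and
\begin{equation}\label{e:long}
\begin{aligned}
0&\la H^1_\fm(B)(c)\la H^{d-1}_\fm(A)^\vee\la\cdots\\
\cdots\la H^i_\fm(C)(c)&\la H^i_\fm(B)(c)\la H^{d-i}_\fm(A)^\vee\la\cdots\\
\cdots\la H^{d-1}_\fm(C)(c)&\la H^{d-1}_\fm(B)(c)\la H^1_\fm(A)^\vee\la0,
\end{aligned}
\end{equation}
where the maps $H^i_\fm(C)(c)\to H^i_\fm(B)(c)$ are induced by the projection $C\to B$.
\end{theorem}

\begin{proof}
Replace $R$ by the ring $S$ of Lemma \ref{l:reduction}, and $\fa,\fb,\fc$ by the kernels of its maps onto $A,B,C$. This does not affect the local cohomology of $C$-modules. Nor does it affect their Matlis duals, because $\Hom_{R_0}(C_0,E)\cong E_{C_0}(k)$. So $\omega_A\cong H^d_\fm(A)^\vee$ and $\omega_C\cong H^d_\fm(C)^\vee$ are unchanged, and so are the hypotheses and the conclusion. We may therefore assume $n=d$, in which case
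\[\omega_A=(0:_\omega\fa)\ \subseteq\ \omega_C=(0:_\omega\fc)\ \subseteq\ \omega.\]
The isomorphism $\omega_C\cong C(c)$ carries $\omega_A$, the submodule of elements killed by $\fa$, onto $((\fc:\fa)/\fc)(c)=(\fb/\fc)(c)$. Thus $\omega_A$ has annihilator $\fc:\fb=\fa$, and there is an exact sequence
\begin{equation}\label{e:key}
0\la B(c)\la\omega/\omega_A\la\omega/\omega_C\la0.
\end{equation}
By local duality, $\Ext^j_R(A,\omega)\cong H^{d-j}_\fm(A)^\vee$ has finite length for $j>0$. So Lemma \ref{l:shift} gives
\begin{equation}\label{e:middle}
H^i_\fm(\omega/\omega_A)\cong H^{d-i}_\fm(A)^\vee\qquad\text{for }0<i<d.
\end{equation}

For any graded submodule $W\subseteq\omega$, the vanishing of $H^{d-1}_\fm(\omega)$ gives an exact sequence
\begin{equation}\label{e:top}
0\la H^{d-1}_\fm(\omega/W)\la H^d_\fm(W)\la H^d_\fm(\omega).
\end{equation}
By naturality of local duality, its last map is the Matlis dual of the restriction map $\rho\colon R=\Hom_R(\omega,\omega)\to\Hom_R(W,\omega)$.

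Take $W=\omega_A$. The kernel of $\rho$ is the annihilator $\fa$ of $\omega_A$. So $\rho$ has image isomorphic to $A$, and $\rho^\vee$ has image isomorphic to $A^\vee$. Now \eqref{e:top}, together with \eqref{e:middle} for $i=d-1$, gives \eqref{e:short}.

Take $W=\omega_C$. The image of a homomorphism $\omega_C\to\omega$ is killed by $\fc$. Such a map is therefore an endomorphism of the cyclic module $\omega_C$, hence multiplication by an element of $R$. So $\rho$ is surjective, and \eqref{e:top} gives $H^{d-1}_\fm(\omega/\omega_C)=0$. Also $H^0_\fm(\omega/\omega_C)=0$, since multiplication by homogeneous generators of $\fc$ embeds $\omega/\omega_C$ in a direct sum of shifts of $\omega$. In between, since $\omega$ has depth $d$, the connecting maps are isomorphisms
\begin{equation}\label{e:right}
H^i_\fm(\omega/\omega_C)\cong H^{i+1}_\fm(\omega_C)\cong H^{i+1}_\fm(C)(c)\qquad\text{for }0<i<d-1.
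\end{equation}

Consider the local cohomology sequence of \eqref{e:key} between the two zero terms $H^0_\fm(\omega/\omega_C)$ and $H^{d-1}_\fm(\omega/\omega_C)$. By \eqref{e:middle} and \eqref{e:right}, it is \eqref{e:long}. Finally, \eqref{e:key} is a quotient of the sequence $0\to\omega_C\to\omega\to\omega/\omega_C\to0$. By naturality of connecting maps, the maps $H^i_\fm(C)(c)\to H^i_\fm(B)(c)$ are thus induced by $\omega_C\to\omega_C/\omega_A$, that is, by $C(c)\to B(c)$.
\end{proof}

\begin{remark}\label{r:regular}
In general $\fc$ need not contain a homogeneous regular sequence of length $g$. Let $R=k[[t,u,v]][x]/(tx)$, with $t,u,v$ of degree $0$ and $x$ of degree $1$. Then $\fa=\fb=(t,x)$ are linked via $\fc=(t^2,x)$, with $g=1$ and $d=2$. Every homogeneous element of $\fc$ is a multiple of $t$ or of $x$, and so is a zerodivisor. The induction in \cite[Lemma 2.4]{VY} chooses a homogeneous regular element of $\fc$; Lemma \ref{l:reduction} avoids this choice.
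\end{remark}

\section{Consequences of the proof}\label{s:more}

Nothing in this section is needed for Theorem \ref{main}.

\begin{remark}
The hypothesis on $A$ was used only for \eqref{e:middle}. This has two consequences.
\begin{itemize}
\item[(i)] If $C$ is generalized Cohen--Macaulay, then \eqref{e:right} and Lemma \ref{l:shift} with $I=\fc$ give $H^{i+1}_\fm(C)(c)\cong H^{d-i}_\fm(C)^\vee$ for $0<i<d-1$. This is the Poincar\'e duality of \cite[Proposition 2.9]{VY}.
\item[(ii)] For a given $i$, the proof of Lemma \ref{l:shift} involves only the modules $\Ext^j_R(R/I,\omega)$ with $1\leq j\leq i$. Suppose then only that $H^{d-1}_\fm(A),\dots,H^{d-t}_\fm(A)$ have finite length, where $1\leq t\leq d-2$. We still obtain the initial part of \eqref{e:long}, ending with
\[H^{d-t}_\fm(A)^\vee\la H^{t+1}_\fm(C)(c)\la H^{t+1}_\fm(B)(c).\]
\end{itemize}
\end{remark}

\begin{remark}
The application to pseudomanifolds in \cite[Theorem 4.7]{VY} also uses that \eqref{e:long} respects the $\Z^n$-grading when $\fa,\fb,\fc$ are squarefree monomial ideals of $k[X_1,\dots,X_n]$. Our proof gives this too. After the reduction to $n=d$ we used only local duality, the depth of $\omega$, and the equality $\Hom_R(\omega,\omega)=R$. So it suffices that $S$ be Cohen--Macaulay with canonical module $\omega$. In the monomial case, take for $S$ the Stanley--Reisner ring of the $(d-1)$-skeleton of the simplex on all the variables. This ring is Cohen--Macaulay of dimension $d$ and maps onto $C$. Local duality over $S$ holds in the multigraded sense \cite{GW}. Hence every map above is multigraded, with $c$ read as the multidegree for which $\omega_C\cong C(c)$.
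\end{remark}

\end{document}
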